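\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\IRS}{\mathrm{IRS}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{A short proof of allostery for non-amenable surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joseph proved that every non-amenable surface group has a continuum of minimal profinite actions which are topologically free without being essentially free, and whose IRS's are pairwise distinct. We give a short proof that treats orientable and non-orientable surfaces together. Its main step is to subdivide one edge of a finite Schreier graph, and the only residual property it needs is residual finiteness.
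\end{abstract}

\section{Introduction}

Let a countable group $\Gamma$ act by homeomorphisms on a compact metrizable space $X$, preserving a Borel probability measure $\mu$. The action is \defin{topologically free} when the fixed set of each $\gamma\neq 1$ has empty interior, and \defin{essentially free} when each of these sets has measure zero. Its \defin{stabilizer IRS} (invariant random subgroup) is the law of the stabilizer of a $\mu$-random point. The action is \defin{profinite} when it is an inverse limit of actions on finite sets. The following terminology is due to Joseph \cite{Joseph}.

\begin{df}
The action $\Gamma\curvearrowright(X,\mu)$ is \defin{allosteric} if it is minimal, ergodic and topologically free, and fails to be essentially free.
\end{df}

The first examples are the profinite actions of free products found by Bergeron and Gaboriau \cite{BG}. Ab\'ert and Elek \cite{AE} gave another construction for free groups. Amenable examples were later obtained among wreath products, see \cite{JosephWreath} and \cite{HW}. This article is about \defin{non-amenable surface groups}, that is, fundamental groups of closed connected surfaces of negative Euler characteristic. We reprove the main result of \cite{Joseph}.

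\begin{thm}[Joseph]\label{thm.main}
Every non-amenable surface group has a continuum of profinite allosteric actions, no two of which are topologically isomorphic, are measurably isomorphic, or have the same stabilizer IRS.
\end{thm}

A more precise statement is Theorem \ref{thm.precise}. The refinements \cite[Theorems 4.1 and 4.2]{Joseph} are recovered as Corollaries \ref{cor.orientable} and \ref{cor.nonorientable}.

We keep Joseph's general scheme, which is isolated as a criterion in \cite[Theorem 3.2]{JosephWreath}. One takes a product of finite transitive actions of coprime degrees, such that every $\gamma\neq1$ acts non-trivially on some factor, while a given subgroup fixes a controlled proportion of each factor. The difficulty is to produce the factors. In \cite{Joseph}, one passes to a cyclic cover of the surface and collapses a chosen family of subsurfaces. One then needs to know that $\gamma$ survives in the resulting surface group, and that this group is residually a finite $p$-group. Non-orientable surfaces are reached afterwards, by inducing from the orientation cover.

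We use none of the collapsing, the $p$-groups or the induction in the proof of Theorem \ref{thm.main}. We start from a finite action given by residual finiteness and insert new points into one edge of its Schreier graph. The surface relation is preserved because
\[[a,b\sigma]=[a,b]\quad\text{whenever $\sigma$ commutes with $a$,}\]
where $[a,b]=aba^{-1}b^{-1}$. Any number of points can be inserted, so the degree can be made prime.

This operation has well-known relatives. Ab\'ert and Elek \cite{AE} obtain their actions of free groups by attaching long cycles of prime length to labeled graphs. Wilton \cite{Wilton} attaches a long segment to reach a prime degree in his work on alternating quotients of free groups, and Buran \cite{Buran} extends that work to right-angled Coxeter groups and orientable surface groups. Joining permutation representations while keeping the relations goes back to the coset diagrams of Higman and Conder, see \cite{Conder} and \cite{Everitt}. The substitution $b\mapsto b\sigma$ is the usual twist of a representation along a simple closed curve.

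Section \ref{sec.pre} contains two standard lemmas, with their proofs. The finite actions are built in Section \ref{sec.finite} and assembled in Section \ref{sec.proof}.

\section{Preliminaries}\label{sec.pre}

If $\Gamma$ acts on a set $X$ and $H\leq\Gamma$, we write $\Fix_X(H)$ for the set of points fixed by all elements of $H$. When $X$ is finite, we put $\fix(H,X):=\lvert\Fix_X(H)\rvert/\lvert X\rvert$. Products of $\Gamma$-sets carry the diagonal action.

\begin{lem}\label{lem.coprime}
A finite product of finite transitive $\Gamma$-sets of pairwise coprime cardinalities is transitive.
\end{lem}

\begin{proof}
An orbit maps equivariantly onto each factor. Its cardinality is therefore divisible by that of each factor, hence by that of the product.
\end{proof}

A \defin{chain} is a decreasing sequence $(\Gamma_n)_{n\geq1}$ of finite index subgroups of $\Gamma$. It defines a profinite action on $X=\varprojlim\Gamma/\Gamma_n$, which preserves the probability measure $\mu$ whose image under each projection $\pi_n:X\to\Gamma/\Gamma_n$ is uniform.

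\begin{lem}\label{lem.chain}
Let $(\Gamma_n)_{n\geq 1}$ be a chain with trivial intersection, and let $H\leq\Gamma$ be such that $\fix(H,\Gamma/\Gamma_n)$ tends to some $t\in(0,1)$. Then $\Gamma\curvearrowright(X,\mu)$ is uniquely ergodic and allosteric, and $\mu(\Fix_X(H))=t$.
\end{lem}

\begin{proof}
The fibers of the maps $\pi_n$ form a basis of the topology, and $\Gamma$ permutes the fibers of each $\pi_n$ transitively. So the action is minimal and $\mu$ is its only invariant probability measure; in particular $\mu$ is ergodic. The orbit of the point $(\Gamma_n)_{n\geq1}$ is dense and consists of points with trivial stabilizer, which gives topological freeness. Finally, $\Fix_X(H)$ is the decreasing intersection of the sets $\pi_n^{-1}(\Fix_{\Gamma/\Gamma_n}(H))$, so it has measure $t$. Since $t<1$, the group $H$ is non-trivial, and since $t>0$, the action is not essentially free.
\end{proof}

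\section{Finite actions of surface groups}\label{sec.finite}

\subsection{Classical properties of surface groups}

Let $\Gamma$ be a non-amenable surface group. By the classification of surfaces, the underlying surface is the connected sum of a torus with one or more tori, or with one or more projective planes. Thus
\begin{equation}\label{eq.pres}
\Gamma=\langle a,b,c_1,\dots,c_k\mid [a,b]=w\rangle,
\end{equation}
where $k\geq1$ and $w$ is a word in the $c_i$ in which each $c_i$ has even exponent sum. Indeed, one can take $w=[c_1,c_2]\cdots[c_{k-1},c_k]$ in the orientable case and $w=c_1^2\cdots c_k^2$ otherwise. We fix any presentation of the form \eqref{eq.pres} and a non-empty subset $S\subset\{c_1,\dots,c_k\}$, and we set $H:=\langle S\rangle$.

We need two more classical facts.
\begin{itemize}
\item[(F1)] The group $\Gamma$ is residually finite: each non-trivial element has a non-trivial image in some finite quotient. A one-page proof is given in \cite{Hempel}.
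\item[(F2)] Each $\gamma\neq1$ has a conjugate that does not commute with $\gamma$.
\end{itemize}
To see (F2), let $\Gamma$ act on the hyperbolic plane by the deck transformations of a hyperbolic structure. Then $\gamma$ preserves a unique geodesic $L$, its axis. If $g\gamma g^{-1}$ commutes with $\gamma$, then it preserves $L$, so its axis $gL$ equals $L$. This cannot hold for all $g\in\Gamma$, because $\Gamma$ acts cocompactly.

\subsection{Transitive actions of every large degree}

The \defin{Schreier graph} of a $\Gamma$-set $Y$ has vertex set $Y$, and an edge labeled $s$ from $y$ to $sy$ for each $y\in Y$ and each generator $s$ in \eqref{eq.pres}. It is connected exactly when the action is transitive.

\begin{thm}\label{thm.finite}
Let $\gamma\in\Gamma\setminus\{1\}$ and let $I\subset(0,1)$ be a non-empty open interval. For every large enough integer $n$, there is a $\Gamma$-set $X$ with $n$ elements such that
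\begin{itemize}
\item[$(i)$] the action on $X$ is transitive,
\item[$(ii)$] $\gamma$ moves some point of $X$,
\item[$(iii)$] $\fix(H,X)\in I$.
\end{itemize}
\end{thm}

\begin{proof}
Write $\gamma=s_\ell\cdots s_1$, where each $s_i$ is a generator or the inverse of a generator.

\medskip\noindent\textbf{Step 1: A fixed point of $a$ away from the path of $\gamma$.}
By (F2) and (F1), there are a conjugate $\gamma'$ of $\gamma$ and a finite quotient $q:\Gamma\twoheadrightarrow Q$ such that $q(\gamma)$ and $q(\gamma')$ do not commute. The generator $a$ fixes a point of the transitive $\Gamma$-set $Y_0:=Q/\langle q(a)\rangle$. Moreover $\gamma$ acts non-trivially on $Y_0$. Otherwise $\gamma'$ would act trivially as well, and $q(\gamma),q(\gamma')$ would both lie in the cyclic group $\langle q(a)\rangle$.

Choose an integer $d>\ell+1$ coprime to $\lvert Y_0\rvert$. Let $\Gamma$ act on $\Z/d\Z$, with $b$ adding $1$ and the other generators acting trivially. By Lemma \ref{lem.coprime}, the $\Gamma$-set $Y:=Y_0\times\Z/d\Z$ is transitive. Pick $x\in Y$ with $\gamma x\neq x$. Since $a$ fixes at least $d$ points of $Y$, it fixes a point $y$ that is not on the path
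\begin{equation}\label{eq.path}
x,\quad s_1x,\quad s_2s_1x,\quad\dots,\quad s_\ell\cdots s_1x=\gamma x.
\end{equation}

\medskip\noindent\textbf{Step 2: Subdividing an edge.}
Let $n>\lvert Y\rvert$, and let $Z=\{z_1,\dots,z_m\}$ be a set of $m=n-\lvert Y\rvert$ new points. Let $\tau$ be a product of $j$ disjoint transpositions of $Z$, where $0\leq j\leq m/2$ will be chosen below. Let the generators in $S$ act on $Z$ by $\tau$, and let the other generators act trivially. The exponent sums in $w$ are even, so this defines an action of $\Gamma$ on $Z$, and hence on $X:=Y\sqcup Z$.

The cycle $\sigma:=(y\ z_1\ \cdots\ z_m)$ commutes with $a$, because $a$ fixes every point of its support. As permutations of $X$, we therefore have
\[[a,b\sigma]=ab\,\sigma a^{-1}\sigma^{-1}\,b^{-1}=[a,b]=w.\]
So we obtain a new action of $\Gamma$ on $X$ by replacing the permutation $b$ with $b\sigma$ and keeping the other generators. Its effect on the Schreier graph of $Y$ is to replace the single edge $y\xrightarrow{b}by$ with the path
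\[y\xrightarrow{\ b\ }z_1\xrightarrow{\ b\ }\cdots\xrightarrow{\ b\ }z_m\xrightarrow{\ b\ }by.\]
We check the three conclusions for this new action.

\medskip\noindent\emph{Proof of $(i)$.} The subdivided graph is connected and contains every point of $X$.

\medskip\noindent\emph{Proof of $(ii)$.} The path \eqref{eq.path} avoids $y$, so it does not use the subdivided edge. Hence $\gamma$ still moves $x$.

\medskip\noindent\emph{Proof of $(iii)$.} The generators of $H$ were not modified, so
\[\fix(H,X)=\frac{\lvert\Fix_Y(H)\rvert+m-2j}{n}.\]
As $j$ runs from $0$ to $\lfloor m/2\rfloor$, this number decreases in steps of $2/n$, from at least $1-\lvert Y\rvert/n$ to at most $(\lvert Y\rvert+1)/n$. Since $Y$ does not depend on $n$, one of these values lies in $I$ as soon as $n$ is large enough.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

Theorem \ref{thm.main} is contained in the following statement.

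\begin{thm}\label{thm.precise}
Let $\Gamma$ be a non-amenable surface group, orientable or not, and let $H\leq\Gamma$ be as in Section \ref{sec.finite}. For each $t\in(0,1)$, there is a uniquely ergodic profinite allosteric action $\alpha^t$ of $\Gamma$ in which the fixed set of $H$ has measure $t$. Different values of $t$ give different stabilizer IRS's, and actions that are neither measurably nor topologically isomorphic.
\end{thm}

\begin{proof}
List the non-trivial elements of $\Gamma$ as $\gamma_1,\gamma_2,\dots$ We choose inductively transitive $\Gamma$-sets $X_n$ of distinct prime cardinalities, and points $x_n\in X_n$ with $\gamma_nx_n\neq x_n$, so that
\[t<R_n<t+\frac1n,\qquad\text{where }R_n:=\prod_{i=1}^n\fix(H,X_i).\]
To do so, start from $R_0=1$. Since $R_{n-1}>t$, the set of $r\in(0,1)$ such that $t<rR_{n-1}<t+1/n$ is a non-empty open interval. Theorem \ref{thm.finite}, applied to $\gamma_n$, this interval and a large prime, provides $X_n$ and $x_n$.

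Let $\Gamma_n$ be the stabilizer of $(x_1,\dots,x_n)$. These subgroups form a chain, whose intersection is trivial because $\gamma_n\notin\Gamma_n$. By Lemma \ref{lem.coprime}, the $\Gamma$-set $\Gamma/\Gamma_n$ is isomorphic to $X_1\times\dots\times X_n$, so $\fix(H,\Gamma/\Gamma_n)=R_n\to t$. Lemma \ref{lem.chain} now gives the action $\alpha^t$.

The stabilizer IRS of $\alpha^t$ gives mass $t$ to the set of subgroups containing $H$. So these IRS's are pairwise distinct, and the actions are pairwise measurably non-isomorphic. By unique ergodicity, a topological isomorphism between two of them would also be a measurable one.
\end{proof}

This completes the proof of Theorem \ref{thm.main}. The two refined statements of \cite{Joseph} follow by small changes to the chain $(\Gamma_n)_{n\geq1}$.

Suppose that the surface is orientable, and cut it along an essential separating simple closed curve. This gives a splitting $\Gamma=\Gamma_A*_\Z\Gamma_B$, where $\Gamma_A$ and $\Gamma_B$ are the fundamental groups of the two sides. Let $N$ be the normal closure of $\Gamma_A$ in $\Gamma$, and $\langle\langle\Z\rangle\rangle$ that of $\Z$ in $\Gamma_B$. Then $\Gamma/N=\Gamma_B/\langle\langle\Z\rangle\rangle$ is the fundamental group of the closed surface obtained by collapsing the first side to a point.

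\begin{cor}[Orientable case]\label{cor.orientable}
Theorem \ref{thm.precise} holds with $H=\Gamma_A$, and the actions can be chosen so that no element of $\Gamma\setminus N$ has a fixed point. In particular, the elements of $\Gamma_B\setminus\langle\langle\Z\rangle\rangle$ act essentially freely.
\end{cor}

\begin{proof}
In the standard generators of the two sides, the defining relation of $\Gamma$ equates two products of commutators. Solving it for the first commutator of the side $\Gamma_B$ gives a presentation \eqref{eq.pres} in which $\Gamma_A$ is generated by some of the $c_i$. So we may take $H=\Gamma_A$. Let $(\Gamma_n)_{n\geq1}$ be the chain built above.

The group $\Gamma/N$ is residually finite, either by (F1) or because it is $\Z^2$. Choose a chain $(N_n)_{n\geq1}$ of normal subgroups of $\Gamma$ with intersection $N$, and put $\Lambda_n:=\Gamma_n\cap N_n$. All conjugates of $H$ lie in $N_n$, so $H$ fixes $g\Lambda_n$ if and only if it fixes $g\Gamma_n$. Thus $\fix(H,\Gamma/\Lambda_n)=R_n$, and Lemma \ref{lem.chain} applies to $(\Lambda_n)_{n\geq1}$. An element outside $N$ lies outside $N_n$ for large $n$, and then it fixes no point of $\Gamma/\Lambda_n$. The actions are distinguished by $t$ as before.
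\end{proof}

For the last statement we follow the argument of \cite{Joseph}.

\begin{cor}[Non-orientable case]\label{cor.nonorientable}
Let $\Gamma'$ be a non-amenable non-orientable surface group, and let $\Gamma\leq\Gamma'$ be the index two subgroup given by the orientation cover. There are a splitting $\Gamma=\Gamma_A*_\Z\Gamma_B$ and profinite allosteric actions $(\beta^t)_{0<t<1}$ of $\Gamma'$ such that the fixed set of $\Gamma_A$ for $\beta^t$ has measure $t/2$. These actions have distinct IRS's and are pairwise non-isomorphic, both measurably and topologically.
\end{cor}

\begin{proof}
An embedded one-holed torus in the non-orientable surface lifts to two disjoint copies $T_0,T_1$ in the orientation cover. Split $\Gamma$ along $\partial T_0$, with $\Gamma_A=\pi_1(T_0)$, and fix $g\in\Gamma'\setminus\Gamma$. Then $g^{-1}\Gamma_Ag$ is conjugate in $\Gamma$ to $\pi_1(T_1)$. It is not contained in $N$, since a non-separating curve of $T_1$ remains non-separating when $T_0$ is collapsed.

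View the chain $(\Lambda_n)_{n\geq1}$ of the previous proof as a chain in $\Gamma'$, so that $\Gamma'/\Lambda_n=(\Gamma/\Lambda_n)\sqcup g(\Gamma/\Lambda_n)$. The group $\Gamma_A$ fixes a proportion $R_n$ of the first half. For large $n$ it fixes no point of the second half, because $g^{-1}\Gamma_Ag\not\leq N_n$. Hence $\fix(\Gamma_A,\Gamma'/\Lambda_n)\to t/2$. Lemma \ref{lem.chain} gives $\beta^t$, and these actions are again distinguished by $t$.
\end{proof}

\begin{rmq}
Surfaces enter the proofs of Theorems \ref{thm.finite} and \ref{thm.precise} only through \eqref{eq.pres}, (F1) and (F2). Both theorems therefore hold for every residually finite group that has a presentation of the form \eqref{eq.pres} and no non-trivial abelian normal subgroup.
\end{rmq}

\end{document}
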